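\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dt}{.}
\newcommand{\mA}{\mathscr{A}}
\newcommand{\mE}{\mathscr{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Transitive automata with a random letter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A deterministic finite automaton is called synchronizing if some input word sends all its states to one state. We find the asymptotics of the probability that an arbitrary transitive permutation group of degree $n$ and a uniformly random map form a non-synchronizing automaton. For the cyclic group, this probability is asymptotic to $2^{1-n}$ for even $n$ and to $n!/n^n$ for odd $n$. This proves, in a sharp form, a conjecture of Aistleitner, D'Angeli, Gutierrez, Rodaro, and Rosenmann on random circular automata.
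\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{random circular automaton} has $n$ states and two input letters: one acts as a fixed cyclic permutation of the states, and the other acts as a map chosen uniformly among all $n^n$ maps. Let $F_n$ be the probability that this automaton is not synchronizing. For prime $n$, a theorem of Pin~\cite{Pin} says that synchronization fails only when the second letter is a permutation, so that $F_n=n!/n^n$. No such criterion holds for composite $n$. Aistleitner, D'Angeli, Gutierrez, Rodaro, and Rosenmann~\cite{ADGRR} proved that $F_n=O(1/n)$ and conjectured that $F_n=O(\alpha^n)$ for some $\alpha<1$. We know of no later improvement of their bound. For comparison, when both letters are random, a model proposed by Cameron~\cite{Cameron13}, the failure probability has order $1/n$, as shown by Berlinkov~\cite{Berlinkov}.

We prove the conjecture and determine $F_n$ asymptotically. In fact, the cyclic permutation can be replaced by any set of permutations that generates a transitive group $G$. We show that the failure probability is then
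\[
\frac{2\beta_2(G)}{2^n}+\frac{n!}{n^n}+\frac{6\beta_3(G)}{3^n}+O\bigl(4^{-n+o(n)}\bigr)
\]
uniformly in $G$, where $\beta_d(G)$ is the number of $G$-invariant partitions with $d$ blocks.

Our description of the failures parallels the treatment of a different property, complete reachability, by Casas and Volkov~\cite{CV}. They use the cyclic letter to spread the effect of a single word over a translation-invariant graph, and they organize the resulting information into a chain of subgroups of logarithmic length. They conclude that every failure is caused by a subgroup compatible with the other letter. For synchronization, the corresponding conclusion is false in general. We show that it has very few exceptions, because invariant graphs and short chains of invariant partitions give every exceptional letter a short description.

Besides elementary facts on permutation groups, roots of unity, and Euclidean spaces, we need two classical counting theorems, which are stated in Sect.~\ref{sec:prelim}.

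\section{Preliminaries}
\label{sec:prelim}

A \emph{deterministic finite automaton} (DFA) consists of a finite set $Q$ of \emph{states} and a finite set of \emph{letters}, each acting as a map $Q\to Q$. Words act by composition from left to right. For a word $w$, a state $x$, and a set $P\subseteq Q$, we write $x\dt w$ and $P\dt w$ for the images and $Pw^{-1}$ for the preimage. The \emph{rank} of $w$ is $|Q\dt w|$, and the \emph{rank} of a DFA is the least rank of a word. A DFA of rank 1 is \emph{synchronizing}.

Throughout, $|Q|=n$ and $G$ is a transitive group of permutations of $Q$. For a map $a\colon Q\to Q$, let $\mA(G,a)$ be the DFA whose letters are $a$ and the members of a generating set of $G$. Every element of $G$ is induced by a word, so the choice of generators is immaterial. We denote by $F(G)$ the probability that $\mA(G,a)$ is not synchronizing when $a$ is uniformly random. In the \emph{circular case}, $Q$ is the set $\Z_n$ of residues modulo $n$, the group $G$ is generated by $b\colon x\mapsto x+1$, and $F(G)=F_n$.

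Logarithms written as $\log$ are binary. Asymptotic notation refers to $n\to\infty$, and all estimates are uniform in $G$. We assume that $n$ is sufficiently large whenever we estimate.

Transitivity gives, for all $A,B\subseteq Q$,
\begin{equation}
\label{eq:average}
\frac1{|G|}\sum_{g\in G}|A\dt g\cap B|=\frac{|A|\,|B|}{n}.
\end{equation}

Let $r$ be the rank of $\mA(G,a)$; note that $r=n$ exactly when $a$ is a permutation. If $w$ is a word of rank $r$, we call $Q\dt w$ a \emph{section}, and we call each of the $r$ sets $\{x\}w^{-1}$ with $x\in Q\dt w$ a \emph{fibre}. Every state lies in some fibre. The next lemma is well known, see~\cite{Neumann,ACS}; we include its short proof.

\begin{lemma}
\label{lem:basic}
Let $K$ be a section and $C$ a fibre. Then $|K\cap C|=1$ and $|C|=n/r$. For every word $u$, the set $K\dt u$ is a section and the set $Cu^{-1}$ is a fibre. In particular, $G$ permutes the sections and permutes the fibres.
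\end{lemma}

\begin{proof}
Let $K=Q\dt v$ and $C=\{x\}w^{-1}$, where $v$ and $w$ have rank $r$. By the minimality of $r$, the words $vu$ and $uw$ have rank $r$, and $Q\dt uw=Q\dt w$. This proves the claims about $K\dt u$ and $Cu^{-1}$. Taking $u=v$, we see that $w$ maps $K$ bijectively onto $Q\dt w$, whence $|K\cap C|=1$. The same holds for each section $K\dt g$ with $g\in G$, so \eqref{eq:average} yields $r|C|=n$.
\end{proof}

From now on, $m$ stands for $n/r$.

Our first counting tool is the Product Theorem of Chung, Graham, Frankl, and Shearer~\cite{CGFS}. Let $A_1,\dots,A_k$ be subsets of $Q$ that cover each element at least $t$ times, let $\mathcal F$ be a set of maps from $Q$ to a finite set, and let $\mathcal F_i$ be the set of their restrictions to $A_i$. The theorem asserts that $|\mathcal F|^t\le\prod_i|\mathcal F_i|$. We use it in the following form.

\begin{lemma}
\label{lem:product}
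Let $K\subseteq Q$ have $r$ elements, and let $\mathcal J$ be a family of $r$-element subsets of $Q$. At most $(r!\,|\mathcal J|)^{n/r}$ maps $a$ satisfy $K\dt ga\in\mathcal J$ for all $g\in G$.
\end{lemma}

\begin{proof}
The sets $K\dt g$, indexed by $g\in G$, cover each state $|G|r/n$ times. The maps in question have at most $r!\,|\mathcal J|$ restrictions to each of these sets.
\end{proof}

The second tool is Zykov's theorem~\cite{Zykov} on the number of cliques, which we state for the complementary graph.

\begin{lemma}
\label{lem:zykov}
A graph with $v$ vertices and no independent set of size $r+1$ has at most $(v/r)^r$ independent sets of size $r$.
\end{lemma}

\section{A necessary condition}
\label{sec:necessary}

A partition of $Q$ is \emph{invariant} if the elements of $G$ map its blocks onto blocks. All its blocks then have the same size. In the circular case, the invariant partitions are the partitions into cosets of a subgroup of $(\Z_n,+)$, one for each divisor of $n$.

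We say that a map $a$ \emph{respects} a partition if it sends each block into a block. If, in addition, distinct blocks go into distinct blocks, we say that $a$ \emph{permutes} the partition. For the partition into singletons, the latter means that $a$ is a permutation.

\begin{proposition}
\label{prop:necessary}
If $\mA(G,a)$ is synchronizing, then $a$ permutes no invariant partition with more than one block.
\end{proposition}

\begin{proof}
If $a$ permutes an invariant partition, so does every word. Hence the image of every word meets every block.
\end{proof}

The probabilities of these obstructions are easy to compute.

\begin{lemma}
\label{lem:probabilities}
Let $\pi$ be an invariant partition with $d$ blocks, and let $a$ be a random map.
\begin{enumerate}
\item[(a)] The map $a$ respects $\pi$ with probability $d^{d-n}$ and permutes $\pi$ with probability $d!/d^n$.
\item[(b)] For fixed $k\ge2$ and large $n$, we have $d^{d-n}\le k^{k-n}$ whenever $k\le d\le n/2$.
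\item[(c)] For fixed $d$, the probability that $a$ is a permutation of $Q$ and permutes $\pi$ is $O\bigl(n^{d/2}(de)^{-n}\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each map on the set of blocks is induced by $(n/d)^n$ maps on $Q$, which gives (a). The function $(n-x)\ln x$ is concave on $[k,n/2]$, so it attains its minimum at an endpoint. For large $n$ this endpoint is $k$, which gives (b). The probability in (c) equals $d!\,((n/d)!)^d/n^n$, and Stirling's formula applies.
\end{proof}

The condition of Proposition~\ref{prop:necessary} is not sufficient. Consider the circular DFA $\mE_4$ on $\Z_4$ with
\[
0\dt a=1\dt a=0,\qquad 2\dt a=3\dt a=2.
\]
The letter $a$ is not a permutation, and it sends both cosets of $\{0,2\}$ into the same coset. Nevertheless, each letter maps each of the sets $\{0,2\}$ and $\{1,3\}$ onto one of them, so $\mE_4$ has rank 2. These two sets are its sections, and its fibres are the four sets $\{x,x+1\}$.

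There is a natural place to look for an obstructing partition. Put two states into one block if they belong to exactly the same fibres. The result is the \emph{stability partition}; it corresponds to the stability relation of Culik, Karhum\"aki, and Kari~\cite{CKK}.

\begin{proposition}
\label{prop:stability}
Let $\mA(G,a)$ have rank $r\ge2$. Its stability partition is invariant and is respected by $a$. The number $d$ of its blocks is divisible by $r$. If $d$ is prime, then $a$ permutes this partition.
\end{proposition}

\begin{proof}
Suppose that $x$ and $y$ belong to the same fibres. For a word $u$ and a fibre $C$, the fibre $Cu^{-1}$ contains both or neither of $x,y$. Thus $x\dt u$ and $y\dt u$ belong to the same fibres, which proves the first claim. A fibre has $n/r$ elements and is a union of blocks of size $n/d$, so $r$ divides $d$. If $d$ is prime, then $r=d$ and the fibres are precisely the blocks. The preimage of each block under $a$ is then a block.
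\end{proof}

We call $\mA(G,a)$ \emph{separated} if its stability partition consists of singletons. This is the case in which the stability partition imposes no restriction on $a$, and $\mE_4$ is an example. We will show that separated automata of rank strictly between $1$ and $n$ are rare. Large ranks are treated in Sect.~\ref{sec:graph} and small ranks in Sect.~\ref{sec:sequences}.

\section{The fibre graph of a DFA}
\label{sec:graph}

The \emph{fibre graph} of $\mA(G,a)$ has vertex set $Q$, and two distinct states are adjacent if some fibre contains both. Its complement is the graph associated with a transformation monoid in the theory of synchronizing groups; see~\cite{CK,ACS}. By Lemma~\ref{lem:basic}, the fibre graph is $G$-invariant, and hence regular, and all sections are independent in it. In the circular case it is a circulant graph, like the Rystsov graph in~\cite{CV}. For $\mE_4$ it is the 4-cycle.

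In the circular case there is extra symmetry. The following fact is standard in the theory of factorizations of cyclic groups; compare~\cite{Tijdeman}.

\begin{lemma}
\label{lem:multiplier}
In the circular case, $|K\cap(tC+u)|=1$ for every section $K$, every fibre $C$, every $u\in\Z_n$, and every $t$ coprime to $n$.
\end{lemma}

\begin{proof}
For $A\subseteq\Z_n$ and an $n$-th root of unity $\zeta$, put $A(\zeta)=\sum_{x\in A}\zeta^x$. By Lemma~\ref{lem:basic}, each residue has exactly one representation as $c-k$ with $c\in C$ and $k\in K$. Hence $C(\zeta)K(\zeta^{-1})=0$ for all $\zeta\ne1$. As $C(\zeta^t)$ is a Galois conjugate of $C(\zeta)$, also $C(\zeta^t)K(\zeta^{-1})=0$ for all $\zeta\ne1$. Thus all residues have the same number of representations as $tc-k$. Since $|C|\,|K|=n$, this number is 1.
\end{proof}

To handle the general and the circular case together, we fix an integer $q\ge2$ and say that it is \emph{admissible} if either $q=2$, or we are in the circular case and $n$ has no prime divisor less than $q$. Let $H=G$ if $q=2$. If $q>2$, let $H$ be the group of all maps $x\mapsto tx+u$ on $\Z_n$ with $t$ coprime to $n$. In both cases $G\subseteq H$. The estimates below may depend on $q$.

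The proof of the next lemma uses Sapozhenko's method~\cite{Sapozhenko} of covering the independent sets of a regular graph by a few sparse sets.

\begin{lemma}
\label{lem:independent}
Let $q$ be admissible and $r>n^{1/10}$. Let $\Gamma$ be an $H$-invariant graph on $Q$ of degree $\Delta\ge n/\log n$ with no independent set of size $r+1$. Then $\Gamma$ has at most $\bigl(\frac{n}{qr}\bigr)^r2^{o(r)}$ independent sets of size $r$.
\end{lemma}

\begin{proof}
Put $\varphi=n/\log^2n$. For $T\subseteq Q$, let $N(T)$ be the set of vertices that have a neighbour in $T$. Let $D(T)$ be the set of vertices outside $N(T)$ that have at most $\varphi$ neighbours outside $N(T)$.

Given an independent set $I$, start with $T=\varnothing$. As long as some vertex of $I$ has more than $\varphi$ neighbours outside $N(T)$, add it to $T$. Each step enlarges $N(T)$ by more than $\varphi$ vertices, so the process stops with $|T|\le\log^2n$. Since $I$ is disjoint from $N(T)$, we then have $I\subseteq D(T)$. There are at most $(n+1)^{\log^2n}=2^{o(r)}$ possible sets $T$.

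We estimate the size of $D=D(T)$. Each vertex of $D$ has at most $\varphi$ neighbours in $D$. Define a family of $n\Delta$ ordered $q$-tuples as follows. If $q=2$, take all ordered pairs of adjacent vertices. If $q>2$, take the tuples
\[
(x,\ x+s,\ \dots,\ x+(q-1)s),
\]
where $x\in\Z_n$ and $s$ is a neighbour of $0$. For any two positions $i<j$, the entries in these positions run through all ordered pairs of adjacent vertices exactly once. For $q>2$, this holds because $j-i$ is coprime to $n$ and $\Gamma$ is $H$-invariant. In particular, each vertex occurs $\Delta$ times in each position.

If a tuple has $\nu$ entries in $D$, then $\nu-1\le\binom\nu2$. Summing over the family, we get
\[
q\Delta|D|-n\Delta\le\binom q2\varphi|D|\le q^2\varphi n,
\]
whence $|D|\le\frac nq\bigl(1+\frac{q^2}{\log n}\bigr)$. By Lemma~\ref{lem:zykov}, the set $D$ contains at most $(|D|/r)^r\le\bigl(\frac{n}{qr}\bigr)^r2^{o(r)}$ independent sets of size $r$. It remains to sum over $T$.
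\end{proof}

\begin{proposition}
\label{prop:large}
If $q$ is admissible, the number of maps $a$ for which the rank $r$ of $\mA(G,a)$ satisfies $n^{1/10}<r<n$ is $O\bigl((0.45\,n/q)^n\bigr)$.
\end{proposition}

\begin{proof}
Fix $r$, so that $2\le m<n^{9/10}$, and fix a state $x_0$. We split the maps according to the degree $\Delta$ of their fibre graph.

\smallskip
\noindent\emph{Case 1: $\Delta\le n/\log n$.} A $G$-invariant graph is determined by the neighbours of $x_0$, so there are at most $2^n$ possible fibre graphs. Fix one of them, say $\Gamma$, and a partition of $Q$ into cliques $P_1,\dots,P_r$ of $\Gamma$ of size $m$. Such a partition exists, since the fibres of a single word of rank $r$ form one.

Let $a$ be any map that gives rank $r$ and fibre graph $\Gamma$. If $x,y\in P_ia^{-1}$, then $x\dt a$ and $y\dt a$ lie in a common fibre $C$, and so $x$ and $y$ lie in the fibre $Ca^{-1}$. Thus $P_ia^{-1}$ is a clique. A clique meets each section at most once, so by \eqref{eq:average} it has at most $m$ elements. As the $r$ cliques $P_ia^{-1}$ cover $Q$, each has exactly $m$ elements.

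The number of cliques of size $m$ is at most $n\binom{\Delta}{m-1}\le n(2e\Delta/m)^{m-1}$, and such a clique has $m^m$ maps into $P_i$. The number of maps $a$ is therefore at most
\[
\bigl(nm(2e\Delta)^{m-1}\bigr)^r=n^nm^r\Bigl(\frac{2e\Delta}{n}\Bigr)^{n-r}\le n^n\,2^n\Bigl(\frac{2e}{\log n}\Bigr)^{n/2}.
\]
After summation over $\Gamma$ and $r$, this is $O((\varepsilon n)^n)$ for every fixed $\varepsilon>0$.

\smallskip
\noindent\emph{Case 2: $\Delta>n/\log n$.} Choose a fibre $C$ and $\lceil n/\log n\rceil$ edges of the fibre graph at $x_0$. Let $\Gamma$ be the least $H$-invariant graph that contains these edges and all edges between distinct states of $C$. The number of graphs that can arise in this way is at most
\[
n^m\binom{n}{\lceil n/\log n\rceil}=2^{o(n)}.
\]
The degree of $\Gamma$ is at least $n/\log n$. Each of its edges lies in the image of a fibre under an element of $H$, so all sections are independent in $\Gamma$ by Lemmas~\ref{lem:basic} and~\ref{lem:multiplier}. An independent set meets each clique $C\dt g$, $g\in G$, at most once, so it has at most $r$ elements by \eqref{eq:average}.

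Fix $\Gamma$, and let $\mathcal J$ be the family of its independent sets of size $r$. Lemma~\ref{lem:independent} gives $|\mathcal J|\le(m/q)^r2^{o(r)}$. For every map $a$ that leads to $\Gamma$, there is $K\in\mathcal J$ with $K\dt ga\in\mathcal J$ for all $g\in G$: any section will do. By Lemma~\ref{lem:product} and the estimate $r!=(r/e)^r2^{o(r)}$, the number of such maps is at most
\[
|\mathcal J|\,(r!\,|\mathcal J|)^m\le\Bigl(\frac mq\Bigr)^{n/m}\Bigl(\frac{n}{qe}\Bigr)^n2^{o(n)}.
\]
The maximum of $(x/q)^{1/x}$ over $x>0$ is $e^{1/(qe)}\le e^{1/(2e)}$, and $e^{1/(2e)-1}<0.443$. Summing over $\Gamma$ and $r$, we obtain at most $(0.443\,n/q)^n2^{o(n)}$ maps.
\end{proof}

\section{Sequences of partitions and subspaces}
\label{sec:sequences}

When the rank is small, the fibres are large, and we cannot afford to describe one by listing its elements. We will instead encode a fibre by its trace on a small set of states. To keep the number of encoded fibres low, we use short chains of invariant partitions, which resemble the subgroup sequences of~\cite{CV}. Say that a family of sets \emph{separates the states} if, for any two distinct states, some member contains exactly one of them.

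\begin{lemma}
\label{lem:chain}
Put $\ell=\lfloor\log n\rfloor$.
\begin{enumerate}
\item[(a)] There are at most $n^{\ell}$ invariant partitions.
\item[(b)] If $\mA(G,a)$ is separated, it has fibres $C_1,\dots,C_\ell$, not necessarily distinct, such that the sets $C_i\dt g$ with $1\le i\le\ell$ and $g\in G$ separate the states.
\end{enumerate}
\end{lemma}

\begin{proof}
If one invariant partition strictly refines another, its block size is a proper divisor of the block size of the other. So a strictly monotone sequence of invariant partitions makes at most $\ell$ steps.

(a) Fix a state $x_0$ and let $\pi$ be invariant. Having chosen $x_1,\dots,x_i$ in the $\pi$-block of $x_0$, let $\pi_i$ be the finest invariant partition with $x_0,\dots,x_i$ in one block. It refines $\pi$. If $\pi_i\ne\pi$, choose $x_{i+1}$ in the $\pi$-block of $x_0$ but outside its $\pi_i$-block. The sequence reaches $\pi$ within $\ell$ steps. Thus $\pi$ is determined by $\ell$ states, repetitions being allowed.

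(b) Having chosen $C_1,\dots,C_i$, let $\pi_i$ be the partition in which two states share a block when each set $C_j\dt g$ with $j\le i$ contains both or neither. This partition is invariant. If it has a block with two distinct states, choose a fibre $C_{i+1}$ that contains exactly one of them. The sequence reaches the partition into singletons within $\ell$ steps.
\end{proof}

\begin{proposition}
\label{prop:small}
The number of maps $a$ for which $\mA(G,a)$ is separated and has rank at most $n^{1/10}$ does not exceed $n^{4n/5+o(n)}$.
\end{proposition}

\begin{proof}
We work in $\mathbb R^Q$ with the standard inner product, on which $G$ acts by permuting coordinates. Let $\one_A$ be the characteristic vector of a set $A$. For a family $\mathcal S$ of sets, let $L(\mathcal S)$ be the span of the vectors $\one_{K\dt g}$ with $K\in\mathcal S$ and $g\in G$.

Take a map $a$ as in the statement, and let $r$ be the rank. Start with $\mathcal S=\varnothing$. As long as adding some section to $\mathcal S$ increases $\dim L(\mathcal S)$ by more than $\sqrt n$, add it. We end with a family $\mathcal S$ of at most $\sqrt n$ sections such that
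\begin{equation}
\label{eq:plateau}
\dim L(\mathcal S\cup\{K\})-\dim L(\mathcal S)\le\sqrt n\quad\text{for every section }K.
\end{equation}
For each $r\le n^{1/10}$ there are at most $(n^r+1)^{\sqrt n}=2^{o(n)}$ possible families. It therefore suffices to count the maps that lead to a fixed pair $(r,\mathcal S)$. Let $U$ be the orthogonal complement of $L(\mathcal S)$. This is a $G$-invariant subspace determined by $\mathcal S$.

\smallskip
\noindent\emph{Case 1: $\dim U\le n/3$.} Fix a set $B\subseteq Q$ of size $\dim U$ such that each vector of $U$ is determined by its coordinates in $B$. Call $C\subseteq Q$ a \emph{candidate} if $\one_C-\frac1r\one_Q\in U$. A candidate is determined by its intersection with $B$, so there are at most $2^{n/3}$ candidates. Every fibre is a candidate, since it meets every section exactly once.

Record the fibres $C_1,\dots,C_\ell$ from Lemma~\ref{lem:chain}(b) and the restriction of $a$ to $B$. There are at most $2^{\ell n/3}n^{n/3}\le n^{2n/3}$ possible records, and we claim that the record determines $a$. For all $i$ and $g$, the set $(C_i\dt g)a^{-1}$ is a fibre, and hence a candidate. Its intersection with $B$ can be read from the record, so the whole set is determined. Thus, for each state $x$, we know which of the sets $C_i\dt g$ contain $x\dt a$. These sets separate the states, so we know $x\dt a$.

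\smallskip
\noindent\emph{Case 2: $\dim U>n/3$.} Let $\Pi$ be the matrix of the orthogonal projection onto $U$. It commutes with $G$, so its diagonal entries are equal. As $\Pi$ is symmetric and idempotent, for each $x\in Q$ we have
\[
\frac13<\frac{\dim U}{n}=\Pi_{xx}=\sum_{y\in Q}\Pi_{xy}^2\le1.
\]
Call distinct states $x,y$ \emph{close} if $|\Pi_{xy}|\ge\frac1{4r}$. Each state is close to at most $16r^2$ others.

\smallskip
\noindent\textbf{Claim}: \emph{each state of a section $K$ is close to another state of $K$.}

The vectors $\Pi\one_{K\dt g}$, $g\in G$, have equal lengths. By \eqref{eq:plateau}, they span a subspace of $U$ of dimension $k\le\sqrt n$. Let $v_1,\dots,v_k$ be an orthonormal basis of this subspace. The Cauchy--Schwarz inequality and transitivity give
\begin{align*}
\|\Pi\one_K\|^2&=\frac1{|G|}\sum_{g\in G}\sum_{i=1}^k\langle v_i,\one_{K\dt g}\rangle^2\\
&\le\sum_{i=1}^k\frac r{|G|}\sum_{g\in G}\sum_{x\in K}v_i(x\dt g)^2=\frac{kr^2}{n}\le n^{-3/10}.
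\end{align*}
Hence $\bigl|\sum_{y\in K}\Pi_{xy}\bigr|<\frac1{12}$ for every $x$. If $x\in K$, this sum includes the term $\Pi_{xx}>\frac13$. The absolute values of the other $r-1$ terms then add up to more than $\frac14$, so one of them exceeds $\frac1{4r}$. This proves the claim.

\smallskip
Let $\mathcal J$ be the family of all $r$-element sets in which each state is close to another one. It depends only on $r$ and $\mathcal S$. The closeness graph on a member of $\mathcal J$ has a rooted spanning forest with at most $r/2$ trees. To specify an ordering of such a member, it suffices to give three things: a rooted forest on the $r$ positions (at most $r^r$ ways), the states at the roots (at most $n^{r/2}$ ways), and, for each remaining position, a state close to the state at its parent. Thus
\[
r!\,|\mathcal J|\le r^rn^{r/2}(16r^2)^r\le(16n^{4/5})^r.
\]
By the claim, any section $K$ satisfies $K\dt ga\in\mathcal J$ for all $g\in G$. There are at most $n^r$ choices for $K$, so Lemma~\ref{lem:product} bounds the number of maps by $n^r(16n^{4/5})^n=n^{4n/5+o(n)}$.
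\end{proof}

We can now describe almost all failures of synchronization.

\begin{theorem}
\label{thm:structure}
Let $q$ be admissible. For all but $O\bigl((0.45\,n/q)^n\bigr)$ maps $a$, one of the following holds:
\begin{enumerate}
\item[(a)] $\mA(G,a)$ is synchronizing;
\item[(b)] $a$ is a permutation;
\item[(c)] $a$ respects an invariant partition with $d$ blocks, where $2\le d\le n/2$, and $a$ permutes this partition if $d$ is prime.
\end{enumerate}
\end{theorem}

\begin{proof}
If (a) and (b) fail, the rank satisfies $1<r<n$. If (c) fails too, Proposition~\ref{prop:stability} shows that the stability partition has $n$ blocks, so the automaton is separated. Such maps are counted by Propositions~\ref{prop:large} and~\ref{prop:small}.
\end{proof}

Recall that $\beta_d(G)$ is the number of invariant partitions with $d$ blocks.

\begin{theorem}
\label{thm:main}
Uniformly over all transitive permutation groups $G$ of degree $n$,
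\[
F(G)=\frac{2\beta_2(G)}{2^n}+\frac{n!}{n^n}+\frac{6\beta_3(G)}{3^n}+O\Bigl(\frac{n^{2\log n}}{4^n}\Bigr).
\]
\end{theorem}

\begin{proof}
For an invariant partition $\pi$ with 2, 3, or $n$ blocks, let $E_\pi$ be the event that $a$ permutes $\pi$, and let $E$ be the union of these events. By Proposition~\ref{prop:necessary}, synchronization fails on $E$.

Suppose that it fails outside $E$, and apply Theorem~\ref{thm:structure} with $q=2$. Either $a$ belongs to an exceptional set of probability $O(0.225^n)$, or $a$ respects an invariant partition with $d$ blocks, where $4\le d\le n/2$. Lemmas~\ref{lem:probabilities}(a,b) and~\ref{lem:chain}(a) now give
\[
0\le F(G)-\Pr(E)=O(n^{\log n}4^{-n}).
\]

The sum of the probabilities $\Pr(E_\pi)$ is the sum of the three main terms in the statement. It differs from $\Pr(E)$ by at most the sum of $\Pr(E_\pi\cap E_\rho)$ over the pairs $\pi\ne\rho$. There are at most $n^{2\log n}$ pairs, so it remains to show that each intersection has probability $O(4^{-n})$.

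If one of the partitions consists of singletons, this follows from Lemma~\ref{lem:probabilities}(c), since $2e>4$. Otherwise each has 2 or 3 blocks, so neither refines the other. Their common refinement is invariant, and its number $d$ of blocks is a proper multiple of both block numbers. Thus $4\le d\le9$. On $E_\pi\cap E_\rho$ the map $a$ respects this refinement, and Lemma~\ref{lem:probabilities}(a) applies.
\end{proof}

In the circular case, $\beta_d(G)$ is 1 if $d$ divides $n$ and is 0 otherwise. Since $2<e<3$, we obtain the conjecture of~\cite{ADGRR}, with the best possible base $\alpha=1/2$.

\begin{corollary}
\label{cor:circular}
The probability that a random circular automaton with $n$ states is not synchronizing satisfies
\[
F_n\sim\begin{cases}
2^{1-n}&\text{for even }n,\\
n!/n^n\sim\sqrt{2\pi n}\,e^{-n}&\text{for odd }n.
\end{cases}
\]
\end{corollary}

For circular automata we can also identify the leading obstruction among non-permutations, even when its probability lies below the error term of Theorem~\ref{thm:main}. It comes from the largest proper subgroup of $(\Z_n,+)$.

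\begin{corollary}
\label{cor:prime}
Fix a prime $p$. As $n\to\infty$ through the integers whose least prime divisor is $p$,
\[
F_n=\frac{n!}{n^n}+\frac{p!}{p^n}+O\bigl((p+1)^{-n}\bigr).
\]
\end{corollary}

\begin{proof}
The two main terms are the probabilities that $a$ is a permutation and that $a$ permutes the partition into residue classes modulo $p$. Both events prevent synchronization, and their intersection has probability $O(n^{p/2}(pe)^{-n})$ by Lemma~\ref{lem:probabilities}(c). The number $q=p$ is admissible. By Theorem~\ref{thm:structure} and Lemma~\ref{lem:probabilities}(a,b), all other failures have total probability at most
\[
O\bigl((0.45/p)^n\bigr)+(p+1)^{p+1-n}+n(p+2)^{p+2-n}=O\bigl((p+1)^{-n}\bigr).\qedhere
\]
\end{proof}

\begin{remark}
The base 4 in the error term of Theorem~\ref{thm:main} cannot be increased. Take the circular case with $n\ge4$ a power of 2. With probability $4^{-n}$, the letter $a$ respects the residue classes modulo 4 and acts on them as in $\mE_4$. The automaton is then not synchronizing, although $a$ permutes neither the states nor the two parity classes. Hence
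\[
F_n\ge2^{1-n}+n!/n^n+(1-o(1))4^{-n}.
\]
\end{remark}

\begin{remark}
Two distinct invariant partitions with two blocks have a common refinement with four equal blocks. The $\pm1$-vectors that represent such partitions are therefore orthogonal to each other and to $\one_Q$, so $\beta_2(G)\le n-1$. Consequently $F(G)\le(2+o(1))\,n2^{-n}$ for all transitive groups. Regular elementary abelian 2-groups have $\beta_2(G)=n-1$ and attain this bound asymptotically.
\end{remark}

\section{Conclusion}

We have found the asymptotic probability that a random letter fails to synchronize a transitive set of permutations. Apart from the case where the letter is itself a permutation, the leading terms come from invariant partitions with two or three blocks. Thus the kind of obstruction that governs complete reachability of binary automata exactly~\cite{CV} governs synchronization up to an event of probability at most $4^{-n+o(n)}$.

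Transitivity cannot simply be dropped. If the group fixes a state, then with probability $\frac1n(1-\frac1n)^{n-1}$ the random letter fixes this state and sends no other state to it, which prevents synchronization.

For a primitive group, alternative (c) of Theorem~\ref{thm:structure} cannot occur, so $F(G)=n!/n^n+O(0.225^n)$. Primitive groups can fail to synchronize some non-permutations, and this phenomenon has been studied extensively; see the surveys~\cite{ACS,Cameron26}. We do not know whether the proportion of such maps decays faster than every exponential, uniformly over primitive groups. Our proofs give such decay everywhere except in Case~2 of Proposition~\ref{prop:large}, so the question reduces to automata of large rank with a dense fibre graph.

\end{document}
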